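\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\diff}{\cst{diff}}
\newcommand{\cnf}{\mathrm{cnf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\name}{\mathrm{name}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Redt}{\mathit{Red}^{\mathrm{tot}}}
\newcommand{\con}[1]{\,\llbracket #1\rrbracket}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\qu}[1]{\ulcorner #1\urcorner}
\newcommand{\gs}[2]{#1\langle #2\rangle}
\newcommand{\ev}{\Downarrow}
\newcommand{\can}{\triangleright}
\newcommand{\R}[1]{\textsc{#1}}
\newcommand{\rul}[3]{\dfrac{#2}{#3}\,\R{#1}}
\newcommand{\ieq}{\mathrel{\boldsymbol{=}}}
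\newcommand{\ineq}{\mathrel{\boldsymbol{\neq}}}
\newcommand{\iand}{\mathbin{\boldsymbol{\wedge}}}
\newcommand{\ior}{\mathbin{\boldsymbol{\vee}}}
\newcommand{\iimp}{\mathbin{\boldsymbol{\rightarrow}}}
\newcommand{\inot}{\boldsymbol{\neg}}
\newcommand{\case}[1]{\smallskip\noindent\textsc{Case #1:}\enskip}

\title{Optimistic Lambda-Superposition\\ without Axioms or Unifier Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The optimistic $\lambda$-superposition calculus is refutationally complete for
higher-order logic, but it relies on an extensionality axiom and, in five of its
rules, on possibly infinite sets of unifiers. Its authors conjectured that both
can be avoided. We show that the axiom cannot simply be dropped: two ground unit
clauses form a counterexample. We then give a modified calculus for the same logic
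that is sound and refutationally complete without any axiom. It is finitely
branching, never enumerates unifiers, and has one unary rule in place of the four
fluid rules. The main price is a weaker redundancy criterion, and the
counterexample shows that some weakening is unavoidable for these rules. If the
axiom is added, an entailment-based criterion of the usual kind becomes available.
\end{abstract}

\section{Introduction}

Superposition \cite{bg94} was extended to classical higher-order logic by the
$\lambda$-superposition calculus \cite{hosup}. Bentkamp, Blanchette, Hetzenberger,
and Waldmann \cite{opt} recently designed an \emph{optimistic} version, which
postpones some unification problems and treats functional extensionality by a
dedicated rule. Their main theorem states that every fair derivation from an
unsatisfiable clause set without constraints and parameters contains an empty clause
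with satisfiable constraints. The theorem depends on three expensive features:
\begin{itemize}
\item the axiom \R{Diff}, whose literals consist of applied variables and which is
  present whatever the input;
\item complete sets of unifiers, which five rules must enumerate, so that a single
  premise can have infinitely many conclusions; and
\item four fluid rules, which operate below applied variables.
\end{itemize}
The conclusion of \cite{opt} conjectures that \R{Diff} is unnecessary and that
annotations on clauses would make full unification unnecessary. It also conjectures
that the rules \R{FluidSup} and \R{Ext} can be traded for delayed unification.

In this article, we prove completeness for a calculus (Section~\ref{sec:calculus})
with the same logic, term orders, and selection functions, and with these
properties:
\begin{itemize}
\item It has no axiom.
\item Any premises have finitely many conclusions, and computing them takes only
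  first-order unification of types. Term unification can be done to any desired
  extent as a simplification.
\item A single unary rule replaces the four fluid rules.
\end{itemize}
The main theorem (Theorem~\ref{thm:main}) has two parts. Part~(a) uses no axiom, and
a redundancy criterion $\Red$ that supports tautology deletion, subsumption, and
demodulation on first-order terms. Part~(b) adds \R{Diff} and uses a stronger
criterion $\Redt$, based on the entailment relation of \cite{opt}. It confirms the
conjecture on unification. The conjecture on \R{Diff} is false as stated, and
part~(a) is a repaired form of it.

\begin{exa}\label{ex:liar}
Let $\cst a:\iota$, $\cst f:\iota\to\iota\to\iota$, and $\cst k:o\to\iota$. The term
\[
Q \;=\; \bigl((\lambda x.\; x\ieq\cst a \iand \cst f\,x\,x\ieq \cst k\,\top)
\ieq(\lambda x.\,\bot)\bigr)
\]
is true exactly when $\cst f\,\cst a\,\cst a$ differs from $\cst k\,\top$. Hence the
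clauses
\[
(1)\ \ \cst f\,\cst a\,\cst a\approx \cst k\,Q
\qquad\qquad
(2)\ \ \cst k\,\top\not\approx\cst k\,\bot
\]
are unsatisfiable. If $\cst f\,\cst a\,\cst a\succ\cst k\,Q$, the calculus of
\cite{opt} without \R{Diff} derives $\cst k\,Q\approx\cst k\,Q$ and gets stuck
(Proposition~\ref{prop:diff}). Our calculus keeps this tautology and performs
inferences inside it.
\end{exa}

The same example shows that the two parts of the main theorem cannot be merged. We
also show that, in the absence of \R{Diff}, neither the fluid rule nor \R{Ext} can be
traded for delayed unification in the conjectured way (Proposition~\ref{prop:lazy}).

After soundness (Section~\ref{sec:sound}), we give a completeness proof
(Section~\ref{sec:complete}) that does not depend on the one in \cite{opt}. Its main
new ingredient is a nondeterministic version of Bachmair and Ganzinger's model
construction \cite{bg94}, in which an equation between functions may have both truth
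values. A Henkin model is then extracted by the possible-values method of Takahashi
\cite{takahashi} and Prawitz \cite{prawitz}, in the form given by Brown and Smolka
\cite{bs10}. That a method from cut elimination appears is natural, since
extensionality axioms simulate cut \cite{bbk09}.

Most of our rules, the requirements on the order, and the comparison of functions on
$\diff$ terms are adapted from \cite{opt}, which also suggests marking variables. The
treatment of variables follows basic superposition \cite{bgls92,nr92}. Extensionality
has been built into unordered resolution and paramodulation \cite{bk98,sb21}. Bhayat
and Reger \cite{br20} avoid higher-order unification by means of combinators, for a
logic without interpreted Booleans. Delayed unification is used in Vampire
\cite{vampire} and is complete for first-order superposition \cite{bsr23}. We know of
no earlier superposition calculus that is complete for this logic without an
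extensionality axiom.

\section{Logic}\label{sec:logic}

We use the logic of \cite[Sect.~2]{opt}: extensional higher-order logic with rank-1
polymorphism and without choice.

\subsection{Syntax}

Types are built from type variables and type constructors, including $o$ and $\to$.
Terms are $\beta\eta$-equivalence classes of typed $\lambda$-terms, represented in
$\beta$-normal form. A term is \emph{functional} if its type has the form
$\tau\to\upsilon$. A constant may take \emph{parameters}, which are mandatory
arguments containing no variable bound outside of them. The signature includes $\top$,
$\bot$, the \emph{connectives} $\inot,\iand,\ior,\iimp,\ieq,\ineq$, and a constant
$\diff\langle\alpha,\beta\rangle(y,z):\alpha$ with parameters $y,z:\alpha\to\beta$.
Quantifiers are expressed by $\ieq$ and $\ineq$ at functional types.

A constant together with its type arguments and parameters is a \emph{head}. It is
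\emph{ordinary} unless it is a connective. A \emph{test} for a ground type
$\tau\to\upsilon$ is a ground head $\diff\langle\tau,\upsilon\rangle(s,t)$. Tests
show that every ground type has an ordinary ground head.

A literal $s\approx t$ or $s\not\approx t$ is a signed unordered pair. A clause is a
finite multiset of literals, and $\Box$ is the empty clause. A constrained clause
$C\con S$ carries a finite set $S$ of constraints $s\equiv t$, which is
\emph{satisfiable} if it has a unifier.

We add one thing to this syntax. Each variable of a constrained clause is marked as
\emph{plain} or \emph{raw}. Functional variables are always raw; the other variables
of the input may all be plain. A term is \emph{flexible} if it is a raw variable
applied to zero or more arguments.

\subsection{Semantics}

In a Henkin interpretation, all domains are nonempty, the domain of $o$ is $\{0,1\}$,
the domain of a functional type is a set of functions, every $\lambda$-term has its
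intended denotation, and the logical symbols have their standard meaning. A clause
$C\con S$ holds if $C$ is true under every valuation that equates the sides of each
constraint. Marks have no semantic effect. An interpretation is \emph{$\diff$-aware} if
any two distinct functions $\varphi,\psi$ differ at $\diff(\varphi,\psi)$. A clause
set is \emph{unsatisfiable} if it has no $\diff$-aware model.

\section{Calculus}\label{sec:calculus}

\subsection{Green and Yellow Subterms}

The \emph{green subterms} of $s$ are $s$ itself and, if $s=\cst f\,s_1\cdots s_n$ is
nonfunctional with $\cst f$ ordinary, the green subterms of the $s_i$. Unlike
\cite{opt}, we do not descend below connectives. We write $\gs Cu$ for a clause with a
distinguished green subterm. The \emph{yellow subterms} of a ground term are the
subterms of its $\eta$-long form that are not applied to arguments, lie outside of
parameters, and have no loose bound variables.

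A term is \emph{steady} if it is nonfunctional and its type is not a type variable. A
green position is \emph{first-order} if all terms strictly above it are steady. A term
is \emph{first-order} if each of its green subterms is steady and is either a plain
variable or has an ordinary head.

\subsection{Term Orders and Selection Functions}

We fix a relation $\succ$ on ground terms with the following properties:
\begin{enumerate}[label=(O\arabic*),leftmargin=3.2em]
\item it is a well-founded total order;
\item replacing a yellow subterm by a smaller term makes a term smaller;
\item a term is greater than its proper yellow subterms;
\item $u\succ\bot\succ\top$ for all $u\notin\{\top,\bot\}$;
\item $u\succ u\,d$ for every functional $u$ and every test $d$ for its type.
\end{enumerate}
These are among the requirements of \cite{opt}, where they are verified for the orders
$\lambda$KBO and $\lambda$LPO of \cite{orders}. The order extends to literals and
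clauses by the usual multiset construction \cite{bg94}. Thus literals are compared
first by their larger sides, then by sign with negative above positive, and then by
their smaller sides.

We also fix a selection function. In each constrained clause, it may select negative
literals and literals of the form $t\approx\bot$.

\subsection{Instances}

For each nonfunctional ground term $v$, we introduce a constant $\qu v$ of the same
type, the \emph{quote} of $v$. Quotes never occur in derivations. They record which
parts of a ground instance come from plain variables. A \emph{quoted term} is a ground
term that may contain quotes outside of parameters. Its \emph{erasure} $|s|$ is
obtained by replacing each $\qu v$ by $v$; each such $v$ is a yellow subterm of $|s|$.
Quoted terms, literals, and clauses are always compared via their erasures.

\begin{defi}[Instance]
An \emph{instantiation} $\theta$ of $C\con S$ maps type variables to ground types and
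term variables to quoted terms so that
\begin{enumerate}
\item each plain variable whose type becomes nonfunctional is mapped to a quote, and
\item $|s\theta|=|t\theta|$ for each constraint $s\equiv t$ in $S$.
\end{enumerate}
Inside parameters, we substitute $|x\theta|$ for $x$. We call $C\theta$ an
\emph{instance} of $C\con S$.
\end{defi}

A literal $L$ of $C$ is \emph{eligible} under $\theta$ if it is selected, or if nothing
is selected and $L\theta$ is maximal in $C\theta$. A green position is eligible if it
lies in a side $s$ of an eligible literal whose other side $t$ satisfies
$s\theta\succeq t\theta$. It is essential that this comparison is not strict.

\emph{Thawing}, written $\sqsubseteq$, is the reflexive transitive closure of the
following step: replace one occurrence of a quote $\qu{\cst f\,v_1\cdots v_n}$ by
$\cst f\,v_1'\cdots v_n'$, where $v_i'=v_i$ if $v_i$ is functional and $v_i'=\qu{v_i}$
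otherwise. Thawing preserves erasures, and $s\sqsubseteq|s|$. Since quotes are
nonfunctional constants, $\beta$-reduction can only copy or discard them. Therefore
$x\theta\sqsubseteq x\theta'$ for all $x$ implies $t\theta\sqsubseteq t\theta'$. In
particular, $s\sqsubseteq s'$ implies $s\,u\sqsubseteq s'\,u$.

\subsection{The Core Inference Rules}

Let $b$ range over $\{\top,\bot\}$, and let $\bar b$ be the other truth value. For a
fully applied connective $s$, define a set of clauses $\cnf(s,b)$ by
\[
\begin{array}{l|l|l}
s & \cnf(s,\top) & \cnf(s,\bot)\\\hline
\inot u & \{u\approx\bot\} & \{u\approx\top\}\\
u\iand v & \{u\approx\top,\ v\approx\top\} & \{u\approx\bot\lor v\approx\bot\}\\
u\ior v & \{u\approx\top\lor v\approx\top\} & \{u\approx\bot,\ v\approx\bot\}\\
u\iimp v & \{u\approx\bot\lor v\approx\top\} & \{u\approx\top,\ v\approx\bot\}\\
u\ieq v & \{u\approx v\} & \{u\not\approx v\}\\
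u\ineq v & \{u\not\approx v\} & \{u\approx v\}
\end{array}
\]

The rules follow. Premises are renamed apart, and the rightmost one is the \emph{main
premise}. Each rule implicitly applies the most general type substitution that makes
its conclusion and constraints well typed.
\begin{gather*}
\rul{Sup}{D'\lor t\approx t'\con T\qquad \gs Cu\con S}{D'\lor\gs C{t'}\con{T,S,t\equiv u}}
\qquad
\rul{EqRes}{C'\lor u\not\approx u'\con S}{C'\con{S,u\equiv u'}}\\[2ex]
\rul{EqFact}{C'\lor u'\approx v'\lor u\approx v\con S}
 {C'\lor v\not\approx v'\lor u'\approx v'\con{S,u\equiv u'}}
\qquad
\rul{Fact}{C'\lor u'\approx v'\lor u\approx v\con S}
 {C'\lor u'\approx v'\con{S,u\equiv u',v\equiv v'}}\\[2ex]
\rul{Clausify}{C'\lor s\approx t\con S}{C'\lor D\con{S,s\equiv s',t\equiv b}}
\qquad
\rul{FalseElim}{C'\lor s\approx t\con S}{C'\con{S,s\equiv\bot,t\equiv\top}}\\[2ex]
\rul{ArgCong}{C'\lor s\approx t\con S}{C'\lor s\,x\approx t\,x\con S}
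\qquad
\rul{NegExt}{C'\lor s\not\approx t\con S}{C'\lor s\,\diff(s,t)\not\approx t\,\diff(s,t)\con S}\\[2ex]
\rul{Hoist}{\gs Cu\con S}{\gs Cb\lor u\approx\bar b\con S}
\qquad
\rul{Ext}{\gs Cu\con S}{\gs Cy\lor u\,\diff(u,y)\not\approx y\,\diff(u,y)\con S}\\[2ex]
\rul{Fluid}{\gs Cu\con S}{\gs C{z\,y}\lor x\not\approx y\con{S,z\,x\equiv u}}
\end{gather*}
The syntactic side conditions are these:
\begin{itemize}
\item In \R{Sup}, the left premise has no selected literal, and $u$ is not a plain
  variable unless it is a whole side of a positive literal.
\item In \R{Clausify}, $D\in\cnf(s',b)$. Either $s$ is a fully applied connective and
  $s'=s$, or $s$ is flexible and $s'$ is a connective applied to fresh raw variables.
\item In \R{ArgCong}, $x$ is fresh, and it is plain unless it is functional.
\item In \R{Hoist}, $u$ is not a plain variable.
\item In \R{Ext}, $u$ is a proper subterm of a side of a literal, and $y$ is fresh.
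\item In \R{Fluid}, $u$ is flexible, and $x,y,z$ are fresh. The variables $x$ and $y$
  have a fresh type variable as their type; $x$ is raw and $y$ is plain.
\end{itemize}

A \emph{ground inference} is an inference together with an instantiation $\theta$ of
its premises and conclusion such that the following hold:
\begin{itemize}
\item The position of $u$ in $\gs Cu$, or else the last displayed literal of the main
  premise, is eligible.
\item In \R{Sup}, $t\theta$ is nonfunctional, $t\theta\succ t'\theta$, and
  $(t\approx t')\theta$ is strictly maximal in the left premise.
\item In \R{EqFact}, $u\theta\succ v\theta$. In \R{Fluid}, $u\theta$ is nonfunctional.
\item In \R{Hoist}, $|u\theta|\notin\{\top,\bot\}$, and $u$ is not a side of a literal
  $u\approx t$ with $|t\theta|\in\{\top,\bot\}$.
\end{itemize}
An inference that underlies no ground inference will be redundant. A prover can
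approximate these conditions with a nonground order or ignore them. Either way, given
premises have only finitely many conclusions up to renaming.

The rule \R{FluidSup} of \cite{opt} corresponds to \R{Fluid} followed by \R{Sup} into
$x$ and \R{EqRes}. Part~(b) of the main theorem also uses the axiom of \cite{opt},
with $x$ plain:
\[
y\,\diff(y,z)\not\approx z\,\diff(y,z)\;\lor\; y\,x\approx z\,x. \tag{\R{Diff}}
\]

\subsection{Redundancy}

Our criterion replaces first-order interpretations by structures in which a term may
have several values.

\begin{defi}[Evaluator]\label{def:eval}
An \emph{evaluator} consists of a type-preserving map $I$ on nonfunctional ground
terms and a set $A$ of positive literals between functional quoted terms. It
determines the following notions by simultaneous recursion along $\succ$.

\smallskip\noindent\emph{Cells and values.}
A \emph{cell} is a nonfunctional ground term $\cst f\,v_1\cdots v_n$ with $\cst f$
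ordinary and each $v_i$ a value. A nonfunctional \emph{value} is a cell $c$ with
$I(c)=c$. A functional \emph{value} is a term $\name(T)$ as defined below. A quoted
term is \emph{good} if all its quotes are quotes of values.

\smallskip\noindent\emph{Evaluation.}
For good terms and for quotes of cells, the relation $\ev$ is given by:
\begin{enumerate}[label=(E\arabic*),leftmargin=3.2em]
\item $\qu c\ev I(c)$;
\item $\cst f\,s_1\cdots s_n\ev I(\cst f\,v_1\cdots v_n)$ if the term is nonfunctional,
  $\cst f$ is ordinary, and $s_i\ev v_i$ for all $i$;
\item $s\ev b$ if $s$ is a fully applied connective and some clause in
  $\cnf(s,\bar b)$ is falsifiable;
\item $s\ev\name(T)$ if $s$ is functional and $T$ is a table of $s$.
\end{enumerate}

\noindent\emph{Tables.}
Let $s:\tau_1\to\dots\to\tau_n\to\kappa$ with $\kappa$ nonfunctional. Consider the
tuples $\bar d=(d_1,\dots,d_n)$ in which $d_i$ is a test for
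$\tau_i\to\dots\to\tau_n\to\kappa$. A map $T$ on these tuples is a \emph{table} of $s$
if $s\,\bar d\ev T(\bar d)$ for all $\bar d$. For $n=0$, a table is just a value of
$s$. For $n>0$, $\name(T)$ is the least erasure of a good term that has table $T$.

\smallskip\noindent\emph{Falsifiability.}
A literal $s\not\approx t$ is \emph{falsifiable} if $s$ and $t$ have a common table. A
nonfunctional literal $s\approx t$ is falsifiable if $s\ev v$ and $t\ev w$ for some
$v\ne w$. A functional literal $s\approx t$ is falsifiable if it is not in $A$. A
clause is falsifiable if each of its literals is.

\smallskip\noindent\emph{Requirements.}
For each cell $c$, the term $I(c)$ is a value with $I(c)\preceq c$. The Boolean values
are exactly $\top$ and $\bot$. If $L\sqsubseteq L'\in A$ and $L$ is good, then
$L\in A$.

\smallskip\noindent
An evaluator is \emph{total} if a good functional literal $s\approx t$ is in $A$
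exactly when $s$ and $t$ have a common table.
\end{defi}

By (O2) and (O4), $s\ev v$ implies that $v$ is a value with $v\preceq s$. Rules (E2)
and (E3) refer to smaller terms by (O3) and (O4). Rule (E4) refers to terms
$r\,\bar d$ with $r\preceq s$, which are smaller than $s$ by (O5). So the recursion is
well founded, and it is \emph{local}: the evaluation of $s$ consults $I$ only at cells
$\preceq s$, and $A$ only at literals whose sides are $\prec s$.

Every value $v$ has a \emph{witness}: a good term $r$ with $|r|=v$ and $r\ev v$. For
nonfunctional $v$ we take $\qu v$, and for $v=\name(T)$ we take a term attaining the
minimum. If $s\ev v$, we can thus choose the witness so that $s\not\approx r$ is
falsifiable. We also note the following immediate fact:
\begin{equation}\label{eq:restrict}
\text{if $s\not\approx t$ is functional and falsifiable, so is
$s\,d\not\approx t\,d$ for every test $d$.}\tag{$*$}
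\end{equation}

\begin{defi}[Counterexample]
A quoted clause is \emph{admissible} if the sides of its literals are good, except
that it may contain positive literals $\qu c\approx t$ in which $c$ is a non-Boolean
cell, $t$ is good, and $c\succ t$. A \emph{counterexample} to a constrained clause, or
to a set of them, is an admissible and falsifiable instance.
\end{defi}

Fix a well-founded order $\sqsubset$ on constrained clauses, to serve as a tiebreaker.

\begin{defi}[Redundancy]
A clause $C\con S$ is \emph{redundant} with respect to $N$ if, in every evaluator and
for every counterexample $C\theta$ to it, some $D\con T\in N$ has a counterexample
$D\rho$ such that $D\rho\prec C\theta$, or $|D\rho|=|C\theta|$ and
$D\con T\sqsubset C\con S$.

An inference is \emph{redundant} with respect to $N$ if, in every evaluator and for
each of its ground inferences whose conclusion is a counterexample, $N$ has a
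counterexample that is smaller than the main premise or no larger than the conclusion.

We call this criterion $\Red$. The criterion $\Redt$ is defined in the same way with
total evaluators only.
\end{defi}

An inference whose conclusion is in $N$ is redundant, and whatever is redundant under
$\Red$ is redundant under $\Redt$.

\begin{lem}[Thawing]\label{lem:thaw}
Let $s$ be good or the quote of a cell, and let $s\sqsubseteq s'$. Then all values and
tables of $s$ are values and tables of $s'$. Thawing preserves admissibility and,
for admissible clauses, falsifiability.
\end{lem}
\begin{proof}
A thawing step replaces the quote of a cell by a good term, so it preserves
admissibility. The claim on falsifiability follows from the claim on the sides of the
literals and from the requirement on $A$. We prove the claim on terms by induction on
$|s|$, for a single step.

Suppose $s=\qu{\cst f\,v_1\cdots v_n}$. For nonfunctional $v_i$, we have
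$\qu{v_i}\ev v_i$. For functional $v_i$, a witness $r$ satisfies $r\sqsubseteq v_i$, so
$v_i\ev v_i$ by the induction hypothesis. Thus (E2) gives
$s'\ev I(\cst f\,v_1\cdots v_n)$. If $s$ is any other nonfunctional term, the step
occurs in an argument, and we apply the induction hypothesis to the premises of (E2)
or (E3). If $s$ is functional, we apply it to $s\,\bar d\sqsubseteq s'\,\bar d$.
\end{proof}

\begin{lem}[Total Evaluators]\label{lem:total}
In a total evaluator, the following hold for good terms and quotes of cells.
\begin{enumerate}
\item Each term $s$ has exactly one table and exactly one value $\val(s)$, and both
  depend only on $|s|$.
\item The literal $s\not\approx t$ is falsifiable iff $\val(s)=\val(t)$, and
  $s\approx t$ is falsifiable iff $\val(s)\ne\val(t)$. The connectives have their
  classical meaning.
\item For functional $s$ and $t$, $\val(s)=\val(t)$ iff $\val(s\,d)=\val(t\,d)$ for all
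  tests $d$.
\item Replacing a yellow subterm by a term of the same value preserves the value.
\item If a functional literal $s\approx t$ is falsifiable, then $s\,u\approx t\,u$ is
  falsifiable and smaller for some good $u$ that is functional or a quote.
\end{enumerate}
The proof does not use the requirement on $A$, which follows from~(1).
\end{lem}
\begin{proof}
We prove (1) and (2) together by induction along $\succ$. Rule (E2) is immediate. For
$\qu c$ with $c=\cst f\,v_1\cdots v_n$, the witnesses and the induction hypothesis give
$\val(v_i)=v_i$. Hence $c$, like $\qu c$, has the single value $I(c)$. For (E3), we
apply (2) to the clauses of $\cnf(s,\bar b)$. A functional term $s$ has a unique table
because each $s\,\bar d$ has a unique value. The name of this table has the same
table, so two terms have the same value iff they have the same table. This yields (2)
and also~(3).

For (4), we use induction on the surrounding term $s$ and assume the subterm is
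proper. If $s$ is nonfunctional, its value depends only on the values of its
arguments. If $s$ is functional, the subterm is also a yellow subterm of each $s\,d$,
and we use~(3).

For (5), choose a test $d$ with $\val(s\,d)\ne\val(t\,d)$. If $d$ is functional, let
$u=d$. Otherwise, let $u=\qu{\val(d)}$. By (4), (O2), and (O5), the term $s\,u$ has the
same value as $s\,d$, and $s\,u\preceq s\,d\prec s$. The same holds for $t$.
\end{proof}

\subsection{Simplification Rules}

The results of this subsection are not needed for the main theorem. They show what the
two criteria permit.

\subsubsection{Rules Justified without the Axiom}

Say that $M$ \emph{covers} $C\con S$ if, in every evaluator, each counterexample to
$C\con S$ is matched by one to $M$ that is no larger. An inference is redundant with
respect to any set that covers its conclusion. A clause is redundant with respect to
any covering set of $\sqsubset$-smaller clauses.

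A substitution $\sigma$ \emph{respects marks} in $C$ if, for each variable $x$ of $C$,
a plain variable occurs in $x\sigma$ outside of parameters only when $x$ is plain, and
then only at first-order positions.

\begin{lem}[Unification]\label{lem:unif}
Let $P$ be a set of pairs $(\sigma,T)$ with $\sigma$ respecting marks in $C$. Suppose
that every ground unifier of $S$ agrees on the variables of $C$ with $\sigma\rho$, for
some $(\sigma,T)\in P$ and some ground unifier $\rho$ of $T$. Then
$\{C\sigma\con T\mid(\sigma,T)\in P\}$ covers $C\con S$.
\end{lem}
\begin{proof}
Given a counterexample $C\theta$, choose $\sigma$, $T$, and $\rho$ for the erasure of
$\theta$. Obtain $\rho'$ from $\rho$ by quoting the nonfunctional images of plain
variables. If $x\theta$ is a quote, we can thaw it into $x\sigma\rho'$, since the
latter has quotes only at green positions. If $x\theta$ is not a quote, then $x$ is raw
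or $x\theta$ is functional, and in both cases $x\sigma\rho'=|x\theta|$. Hence
$C\theta\sqsubseteq C\sigma\rho'$, and Lemma~\ref{lem:thaw} applies.
\end{proof}

Most general unifiers of first-order terms respect marks. So do Huet's imitation and
projection bindings \cite{huet} with raw fresh variables. Any other substitution does
once the offending variables are marked raw.

\begin{lem}\label{lem:simp}
The criterion $\Red$ justifies the following.
\begin{enumerate}
\item Removing duplicate literals and literals $s\not\approx s$ or $\top\approx\bot$.
  Replacing a functional literal $s\not\approx t$ as in \R{NegExt}. Replacing
  $C'\lor s\approx b\con S$, where $s$ is a fully applied connective, by the clauses
  $C'\lor D\con S$ with $D\in\cnf(s,b)$.
\item Deleting a clause that contains $s\approx s$, or $s\approx t\lor s\not\approx t$,
  or $s\approx\top\lor s\approx\bot$, where $s$ and $t$ are first-order.
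\end{enumerate}
Let $D$ be a clause of first-order terms without constraints or parameters, and let
$\sigma$ map its variables to first-order terms. In the presence of $D$, the criterion
also justifies the following.
\begin{enumerate}[resume]
\item Deleting $D\sigma\lor C'\con S$ if $C'$ is nonempty or
  $D\sqsubset D\sigma\con S$.
\item For $D=l\approx r$ with all variables of $r$ occurring in $l$, rewriting
  $l\sigma$ to $r\sigma$ at a first-order position of $C\con S$, provided that
  $l\sigma\theta\succ r\sigma\theta$ and $C\theta\succ D\sigma\theta$ for all
  instantiations $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C\theta$ be a counterexample to the clause that is removed. In (1), one of the
new clauses has a smaller counterexample, by \eqref{eq:restrict} or (E3) where
relevant. By (E1) and (E2), the instance of a first-order term occurring in $C$ has
exactly one value, which proves~(2).

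For (3) and (4), let $\rho$ map each variable $x$ of $D$ to the quote of the value of
$x\sigma\theta$. Then $D\rho$ is admissible, $D\rho\preceq D\sigma\theta$, and
corresponding terms of $D\rho$ and $D\sigma\theta$ have the same value. This proves
(3). In (4), if $l\rho$ and $r\rho$ have different values, then $D\rho$ is a smaller
counterexample. Otherwise, the $\theta$-instance of the rewritten clause is one.
\end{proof}

\subsubsection{Rules Justified with the Axiom}

The relation $\models_{\mathrm{o}\lambda}$ of \cite[Sect.~3]{opt} is entailment between
ground clauses under three assumptions: equality is a congruence at yellow subterms,
the logical symbols are interpreted, and two functions are equal iff they agree on all
tests. By Lemma~\ref{lem:total}, the kernel of $\val$ satisfies these assumptions.

\begin{lem}\label{lem:standard}
Let $N$ be a set of clauses in which no plain variable occurs in a constraint or a
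parameter. Suppose that the erasure of each instance of $C\con S$ is
$\models_{\mathrm{o}\lambda}$-entailed by smaller erased instances of $N$, or is an
erased instance of a $\sqsubset$-smaller clause of $N$. Then $C\con S$ is redundant with
respect to $N$ under $\Redt$.
\end{lem}
\begin{proof}
A counterexample to $C\con S$ is false under $\val$, so one of the given erased
instances $D\rho$ is false too. For each plain $x$ with $x\rho$ nonfunctional, change
$x\rho$ to $\qu{\val(x\rho)}$. The constraints remain true, and only yellow subterms
change. By (O2) and Lemma~\ref{lem:total}, the result is a counterexample that is no
larger than $D\rho$.
\end{proof}

The hypothesis on $N$ can always be met by marking variables raw; it plays the role of
the trust condition of \cite{opt}. By the same argument, under $\Redt$ a nonfunctional
raw variable that occurs in no constraint or parameter can be made plain, given a
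suitable $\sqsubset$. Lemma~\ref{lem:total}(5) makes \R{ArgCong} on a functional
literal a simplification rule under $\Redt$.

\subsection{Examples}

We now show that the conjectures of \cite{opt} on \R{Diff} and, without \R{Diff}, on
delayed unification fail. We use $\lambda$KBO with all argument coefficients equal to
$1$, with weight $20$ for $\cst a$, and with weight $1$ for all other symbols, for
$\lambda$, and for bound variables. A ground term of greater total weight is then
larger \cite[Sect.~3]{orders}.

\begin{prop}\label{prop:diff}
Let $N_0$ consist of clauses $(1)$ and $(2)$ of Example~\ref{ex:liar}.
\begin{enumerate}
\item The calculus of \cite{opt} without \R{Diff} does not refute $N_0$, for any
  selection function and even if no clause is deleted.
\item All inferences of our calculus from $N_0$ are redundant under $\Redt$.
\end{enumerate}
\end{prop}
\begin{proof}
The term $\cst f\,\cst a\,\cst a$ has weight $41$, and $\cst k\,Q$ has weight $34$.
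Moreover, $\cst k\,\bot\succ\cst k\,\top$. In both calculi, the subterms at eligible
positions are therefore $\cst f\,\cst a\,\cst a$, $\cst a$, $\cst k\,\bot$, and $\bot$.
None is functional or headed by a variable, and the only Boolean one is $\bot$. Both
clauses are units of type $\iota$. This leaves only \R{Sup} and \R{EqRes}, and the only
solvable unification problem arises when $(1)$ is superposed into itself at the root.
The conclusion is $\cst k\,Q\approx\cst k\,Q$.

In \cite{opt}, a side $s$ of a literal $s\approx t$ has eligible positions, or serves
as the left-hand side in \R{Sup}, only if $s\not\preceq t$. So this conclusion takes
part in no inference. Clauses with unsatisfiable constraints have only descendants
with unsatisfiable constraints. This proves the first claim. The second holds because,
by Lemma~\ref{lem:total}, the conclusion has no counterexample in a total evaluator.
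\end{proof}

Following proposals in \cite{bhayat,vampire}, the conclusion of \cite{opt} suggests
delaying unification by means of negative literals. We make this precise as follows.
In the \emph{lazy variant} of our calculus, \R{Sup} and \R{EqRes} decompose their new
constraint along equal heads at nonfunctional types. Each remaining pair that is
functional or has a flexible side is added to the conclusion as a negative literal
instead of a constraint. In addition, a clause may be instantiated by the imitation and
projection bindings for an eligible flex--rigid negative literal.

\begin{prop}\label{prop:lazy}
Without \R{Diff}, the lazy variant is incomplete if either \R{Ext} or \R{Fluid} is
removed and tautologies and subsumed clauses may be deleted.
\end{prop}
\begin{proof}
We adapt a familiar pattern from resolution with arbitrary selection (cf.\
\cite{lynch}). Consider the following clauses, with the underlined literals selected:
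\[
(3)\ l\approx\cst c\lor P\approx\top\qquad
(4)\ H\approx\top\qquad
(5)\ l\approx\cst c\lor\underline{P\approx\bot}\qquad
(6)\ \underline{l\not\approx\cst c}\lor P\approx\bot
\]
If \R{Ext} is removed, let $l=\cst a$, $P=\cst p\,(\lambda x.\,\cst c)$, and
$H=\cst p\,(\lambda x.\,\cst a)$. If \R{Fluid} is removed, let $l=\cst f\,\cst a$,
$P=\cst p\,(\cst g\,\cst c)\,(\cst g\,(\cst f\,\cst b))$, and
$H=\cst p\,(y\,\cst a)\,(y\,\cst b)$, where $\cst a$, $\cst c$, and $\cst g\,\cst c$
have three different non-Boolean base types. In both cases, $l\approx\cst c$ and (4)
entail $P\approx\top$; in the second, take $y=\lambda x.\,\cst g\,(\cst f\,x)$. So the
clauses are unsatisfiable. Moreover, $l\succ P$ and $l\succ\cst c$.

We ignore conclusions with unsatisfiable constraints. Superposing (3) into (3) or (6),
or (4) into itself, gives tautologies. The only other inference superposes (4) into
(5). It gives $l\approx\cst c\lor\top\approx\bot\lor K$, where $K$ is
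\[
(\lambda x.\,\cst a)\not\approx(\lambda x.\,\cst c)
\qquad\text{or}\qquad
y\,\cst a\not\approx\cst g\,\cst c\;\lor\;y\,\cst b\not\approx\cst g\,(\cst f\,\cst b),
\]
respectively. Here $K$ consists of negative literals without Boolean subterms, and
their sides have no simultaneous unifier. In every clause of this form, select a
literal of $K$. Then \R{EqRes}, \R{NegExt}, imitation, and projection produce clauses
of the same form; in particular, $K$ never becomes empty. The only other possibility is
to superpose (3) into $K$, and the result is subsumed by~(3).
\end{proof}

\section{Soundness}\label{sec:sound}

\begin{thm}
Every $\diff$-aware model of the premises of an inference is a model of its
conclusion. Every $\diff$-aware interpretation satisfies \R{Diff}.
\end{thm}
\begin{proof}
Fix a valuation under which the constraints of the conclusion hold. These include the
constraints of the premises, so the clause parts of the premises are true. For \R{Sup},
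\R{EqRes}, \R{EqFact}, \R{Fact}, and \R{ArgCong}, the conclusion follows by the laws of
equality. For \R{Clausify}, \R{FalseElim}, and \R{Hoist}, it follows from the meaning
of the logical symbols. For \R{Fluid}, if $x$ and $y$ are equal, then so are $z\,y$,
$z\,x$, and $u$. For \R{NegExt}, \R{Ext}, and \R{Diff}, we use that two functions that
agree at their $\diff$ are equal.
\end{proof}

\section{Refutational Completeness}\label{sec:complete}

Fix one of the two redundancy criteria. A \emph{derivation} is a sequence
$(N_i)_{i\ge0}$ of sets of constrained clauses in which each clause of
$N_i\setminus N_{i+1}$ is redundant with respect to $N_{i+1}$. Let $N_*=\bigcup_iN_i$
and $N_\infty=\bigcup_i\bigcap_{j\ge i}N_j$. The derivation is \emph{fair} if every
inference from $N_\infty$ is redundant with respect to $N_*$.

\subsection{Proof Outline}

Until the final theorem, we fix a fair derivation in which no $N_i$ contains
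$\Box\con S$ with $S$ satisfiable. We assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item the criterion is $\Red$; or
\item the criterion is $\Redt$, and $\R{Diff}\in N_*$.
\end{enumerate}
We first construct an evaluator from $N_\infty$ and show that $N_*$ has no
counterexample in it. This step uses only inferences that decrease in the clause order.
We then use \R{ArgCong} or \R{Diff}, which need not decrease, to show that the
equations in $A$ hold at all arguments. Finally, we build a Henkin model of $N_0$ by
recursion on types.

\subsection{Construction of the Evaluator}

We process the ground terms $m$ in increasing order. Whether $m$ is a cell is known
from the earlier stages. We set $I(\top)=\top$ and $I(\bot)=\bot$, and $I(m)=m$ if $m$
is nonfunctional and not a cell.

\begin{enumerate}[label=($\Delta$\arabic*),leftmargin=3.2em]
\item Let $m\notin\{\top,\bot\}$ be a cell. A \emph{candidate} for $m$ consists of a
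  value $v$ and an instance $E=E'\lor s\approx t$ of a clause in $N_\infty$ without
  selected literals such that
  \begin{itemize}
  \item $|s|=m\succ t$, the term $t$ is good, and $t\ev v$;
  \item $s\approx t$ is strictly maximal in $E$;
  \item $|t|=\top$ if $m$ is Boolean;
  \item with $I(m)=v$, the clause $E$ is admissible and $E'$ is falsifiable.
  \end{itemize}
  If there are candidates, we choose one with least $|t|$, set $I(m)=v$, and say that
  $E$ \emph{produces} $m$. Otherwise, we set $I(m)=\bot$ if $m$ is Boolean and $I(m)=m$
  if it is not.
\item Let $m$ be functional. We decide membership in $A$ for the good positive literals
  $L$ whose larger side erases to $m$. In case~(b), $L\in A$ iff its sides have a common
  table. In case~(a), we process these literals in increasing order. We put $L$ into $A$
  iff some clause in $N_\infty$ without selected literals has an admissible instance
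  $E'\lor L'$ such that $L\sqsubseteq L'$, the literal $L'$ is strictly maximal, and
  $E'$ is falsifiable.
\end{enumerate}

By locality, each condition refers only to decisions that have already been made, and
later stages do not affect it. The requirements of Definition~\ref{def:eval} hold; the
one on $A$ follows from transitivity of $\sqsubseteq$ in case~(a) and from
Lemma~\ref{lem:total} in case~(b). In case~(b), the evaluator is total. From now on,
all notions refer to this evaluator.

\subsection{Reduction of Counterexamples}

A counterexample to $N_\infty$ is \emph{reducible} if it is the main premise of a ground
inference from $N_\infty$ whose conclusion is a smaller counterexample.

An evaluation $s\ev v$ of a nonfunctional term is \emph{direct} if it ends with (E1),
or with (E2) and $v_i=|s_i|$ for all $i$. In that case, $|s|$ is a cell and $v=I(|s|)$.
An indirect evaluation has $v\prec s$ and consults $I$ only at cells below $|s|$.

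\begin{lem}\label{lem:rewrite}
Let $C\theta$ be a counterexample to $N_\infty$. Let $L$ be an eligible literal of $C$
with sides $s$ and $t$, where $s\theta\succeq t\theta$ are nonfunctional. Let
$s\theta\ev v$ and $t\theta\ev w$ be evaluations that falsify $L\theta$. Suppose that
$v\ne|s\theta|$, and that $L$ is negative or the evaluation of $s\theta$ is indirect.
Then $C\theta$ is reducible.
\end{lem}
\begin{proof}
By the last hypothesis, the exception in the definition of admissibility does not apply
to $L\theta$, so both of its sides are good.

We descend from $u=s$. As long as $u\theta$ is nonfunctional, $u$ has an ordinary head,
and the given evaluation of $u\theta$ is indirect, we pass to an argument of $u$ whose
instance is evaluated to something other than its erasure. We arrive at an eligible
green subterm $u$ and an evaluation $u\theta\ev r$ with $r\prec u\theta$.

If we replace $u\theta$ by a smaller good term that evaluates to $r$, the literal
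$L\theta$ becomes smaller and remains good and falsifiable. In each case below, except
for \R{Clausify}, we make such a replacement and add admissible, falsifiable literals
smaller than $L\theta$. This gives a smaller counterexample. Note that if $u\theta$ is
nonfunctional, it is not a quote, since good quotes evaluate to their erasure. So $u$
is then not a plain variable.

\case{1}$u\theta$ is functional. Then $u$ is a proper subterm of $s$. We apply \R{Ext},
mapping $y$ to a witness of $r$ that has a table in common with $u\theta$. The new
literal is falsifiable by \eqref{eq:restrict}, and its sides are smaller than $u\theta$
by (O5).

\case{2}$u\theta$ is nonfunctional, has an ordinary head, and is evaluated indirectly.
Since the descent has stopped, $u$ is flexible. Write $u\theta=\cst f\,s_1\cdots s_n$,
and choose $i$ such that the evaluation uses $s_i\ev v_i$ with $v_i\prec s_i$. We apply
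\R{Fluid} with
\[
x\mapsto s_i,\qquad y\mapsto q,\qquad
z\mapsto\lambda x'.\;\cst f\,s_1\cdots s_{i-1}\,x'\,s_{i+1}\cdots s_n,
\]
where $q$ is a witness of $v_i$ such that $s_i\not\approx q$ is falsifiable. The term
$q$ is a quote if it is nonfunctional, and the new constraint holds. The instance of
$z\,y$ is smaller than $u\theta$ and evaluates to $r$. The sides of
$s_i\not\approx q$ are smaller than $u\theta$.

\case{3}$u\theta$ is Boolean and is evaluated directly or by (E3). Then
$|u\theta|\notin\{\top,\bot\}$. Suppose first that $u=s$, that $L$ is positive, and that
$|t\theta|=b\in\{\top,\bot\}$. By hypothesis, the evaluation is by (E3), with
$r=\bar b$. So some clause in $\cnf(s\theta,b)$ is falsifiable, and its sides are
smaller than $s\theta$. Either $s$ is a fully applied connective or $s$ is flexible; in
the latter case, we map the fresh raw variables of \R{Clausify} to the arguments of
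$s\theta$. In both cases, \R{Clausify} yields a smaller counterexample.

Otherwise, we apply \R{Hoist} with $b=r$. The new literal $u\theta\approx\bar r$ is
falsifiable. It is smaller than $L\theta$ because $u$ is a proper subterm of $s$, or
$L$ is negative, or $t\theta\succ\bot$.

\case{4}$u\theta$ is nonfunctional, not Boolean, and evaluated directly. Then
$c=|u\theta|$ is a cell with $I(c)=r\ne c$. So some instance $E'\lor s'\approx t'$
produces $c$, and $t'\ev r$. We apply \R{Sup}, which replaces $u\theta$ by $t'$ and adds
$E'$. By hypothesis, $L$ is negative or $u$ is a proper subterm of $s$. Hence
$s'\approx t'$ is smaller than $L\theta$, and so are the literals of $E'$.
\end{proof}

\begin{lem}\label{lem:reduce}
Every counterexample $C\theta$ to $N_\infty$ is reducible.
\end{lem}
\begin{proof}
The clause $C$ is nonempty, since its constraints are satisfiable. Let $L$ be an
eligible literal with sides $s$ and $t$, where $s\theta\succeq t\theta$, and write
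$C=C'\lor L$. If $L$ is positive and another literal of $C\theta$ has the same erasure
as $L\theta$, then \R{Fact} yields the smaller counterexample $C'\theta$. So if $L$ is
positive and not selected, we may assume that $L\theta$ is strictly maximal and that
nothing is selected in $C$.

\case{1}$L\theta$ is functional and negative. Then \R{NegExt} applies, by
\eqref{eq:restrict} and (O5).

\case{2}$L\theta$ is functional and positive. Then $L$ is not selected. In case~(a), the
instance $C\theta$ itself puts $L\theta$ into $A$ by ($\Delta$2), which contradicts its
falsifiability. In case~(b), \R{ArgCong} yields a smaller counterexample by
Lemma~\ref{lem:total}(5).

\case{3}$L\theta$ is nonfunctional and negative. Then $s\theta$ and $t\theta$ have a
common value $v$. If $v\ne|s\theta|$, we use Lemma~\ref{lem:rewrite}. Otherwise,
$|s\theta|=v\preceq|t\theta|\preceq|s\theta|$, and \R{EqRes} yields $C'\theta$.

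\case{4}$L\theta$ is nonfunctional and positive. Then $s\theta\ev v$ and $t\theta\ev w$
with $v\ne w$. By Lemma~\ref{lem:rewrite}, we may assume that the evaluation of
$s\theta$ is direct, so that $c=|s\theta|$ is a cell and $v=I(c)$. If $|t\theta|=c$,
the evaluation of $t\theta$ is indirect because $w\ne v$. Then
Lemma~\ref{lem:rewrite} applies with $s$ and $t$ exchanged; this is where we need the
nonstrict notion of eligibility. So assume $c\succ t\theta$.

\case{4.1}$c$ is Boolean. If $c=\bot$, then $|t\theta|=\top$, and \R{FalseElim}
applies. Otherwise, $s\theta$ is not a quote by admissibility, so $s$ is not a plain
variable. There are three possibilities.
\begin{itemize}
\item If $t\theta\succ\bot$, then \R{Hoist} with $b=v$ replaces $L\theta$ by the smaller
  falsifiable literals $v\approx t\theta$ and $s\theta\approx\bar v$.
\item If $|t\theta|=\bot$, then $I(c)=\top$, so some instance $E'\lor s'\approx t'$ with
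  $|t'|=\top$ produces $c$. Then \R{Sup} yields the counterexample
  $E'\lor C'\theta\lor t'\approx t\theta$. It is smaller because the literals of $E'$
  are below $c\approx\top$.
\item If $|t\theta|=\top$, then $I(c)=\bot$ and $L$ is not selected. All terms in
  $C'\theta$ are smaller than $c$, so $C\theta$ was a candidate for $c$. This gives
  $I(c)=\top$, a contradiction.
\end{itemize}

\case{4.2}$c$ is not Boolean. Then $L$ is not selected. Each literal of $C'\theta$
either has both sides below $c$ or has the form $s''\approx t''$ with $|s''|=c$ and
$t''\prec t\theta$.

Suppose that $t''\ev w$ for one of the latter. Then \R{EqFact} replaces $L\theta$ by
the smaller, good, and falsifiable literal $t\theta\not\approx t''$.

Suppose not. We claim that $C\theta$ and $w$ were a candidate for $c$. Setting $I(c)=w$
does not affect the literals with both sides below $c$. It does not affect an
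evaluation of $t''$, or an indirect evaluation of $s''$. A direct evaluation of $s''$
now yields $w$, which is not a value of $t''$. Hence $C'\theta$ is still falsifiable.
The clause $C\theta$ is still admissible, because $\qu c$ can occur in it only as the
strictly larger side of a positive literal. This proves the claim.

It follows that some instance $E'\lor s'\approx t'$ with $t'\preceq t\theta$ produces
$c$, and $t'\ev v$. It may be $C\theta$ itself, with a different value. We apply \R{Sup}
at $s$, which is allowed even if $s$ is a plain variable. The conclusion
$E'\lor C'\theta\lor t'\approx t\theta$ is admissible, and it is falsifiable because
$v\ne w$. It is smaller than $C\theta$, since the literals of $E'$ are below
$s'\approx t'\preceq L\theta$ and both $t'$ and $t\theta$ are below $c$.
\end{proof}

\begin{lem}\label{lem:nocex}
The set $N_*$ has no counterexample.
\end{lem}
\begin{proof}
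Otherwise, choose a counterexample $C\theta$ to a clause $C\con S\in N_*$ that is
minimal, first with respect to $\succ$ and then with respect to $\sqsubset$. By
minimality, $C\con S$ is not redundant with respect to any $N_i$, so it belongs to
$N_\infty$. By Lemma~\ref{lem:reduce}, some ground inference from $N_\infty$ has main
premise $C\theta$ and a smaller counterexample as its conclusion. By fairness, the
inference is redundant. Thus $N_*$ has a counterexample smaller than $C\theta$, a
contradiction.
\end{proof}

\begin{lem}[Argument Congruence]\label{lem:argcong}
Let $s,t:\tau\to\upsilon$ and $u:\tau$ be good, with $u$ functional or a quote. If
$s\,u\approx t\,u$ is falsifiable, then so is $s\approx t$.
\end{lem}
\begin{proof}
Suppose that $s\approx t$ is in $A$. In case~(a), it is there because of an instance
$E'\lor s'\approx t'$ with $s\sqsubseteq s'$ and $t\sqsubseteq t'$. The ground
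\R{ArgCong} inference from this instance with $x\mapsto u$ has the conclusion
$E'\lor s'\,u\approx t'\,u$. By Lemma~\ref{lem:thaw}, this is a counterexample. By
fairness, $N_*$ then has a counterexample, which contradicts Lemma~\ref{lem:nocex}.

In case~(b), $s$ and $t$ have a common table. By \eqref{eq:restrict}, the instance of
\R{Diff} with $y\mapsto s$, $z\mapsto t$, and $x\mapsto u$ is a counterexample. This
again contradicts Lemma~\ref{lem:nocex}.
\end{proof}

\subsection{Model Construction}

Following \cite{bs10}, we define for each ground type $\tau$ a domain
$\mathcal D_\tau$ and a relation $\can$ between good terms of type $\tau$ and elements
of $\mathcal D_\tau$.
\begin{itemize}
\item If $\tau$ is nonfunctional, $\mathcal D_\tau$ is the set of values of type
  $\tau$, and $s\can a$ iff $s\ev a$. We identify $\bot$ with $0$ and $\top$ with $1$.
\item For a function $\varphi:\mathcal D_\tau\to\mathcal D_\upsilon$, let
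  $s\can\varphi$ iff $s\,u\can\varphi(a)$ whenever $u\can a$. The domain
  $\mathcal D_{\tau\to\upsilon}$ consists of those $\varphi$ with $s\can\varphi$ for
  some $s$.
\end{itemize}
Every element $a$ of a domain has a \emph{representative}: a good term $u\can a$ that
is functional or a quote. For nonfunctional types, we take $\qu a$.

\begin{lem}\label{lem:heads}
Let $\tau$ be a ground type.
\begin{enumerate}
\item For each $a\in\mathcal D_\tau$, there are a table $T_a$ and a value $\nu(a)$ such
  that every $s\can a$ has table $T_a$ and satisfies $s\ev\nu(a)$.
\item For each ordinary ground head $\cst f:\tau$, there is an element
  $\den{\cst f}\in\mathcal D_\tau$ with $\cst f\can\den{\cst f}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\tau=\tau_1\to\dots\to\tau_n\to\kappa$, where $\kappa$ is
nonfunctional.

For (1), the case $n=0$ holds with $\nu(a)=a$. If $n>0$, each test $d_i$ is an ordinary
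head of type $\tau_i$, so $d_i\can\den{d_i}$ by the induction hypothesis. Let
$T_a(\bar d)=a(\den{d_1})\cdots(\den{d_n})$. If $s\can a$, then
$s\,\bar d\ev T_a(\bar d)$ for all $\bar d$. So $T_a$ is a table of $s$, and we can take
$\nu(a)=\name(T_a)$.

For (2), let
\[
\den{\cst f}(a_1)\cdots(a_n)=I\bigl(\cst f\,\nu(a_1)\cdots\nu(a_n)\bigr).
\]
We show by downward induction on $k$ that
$\cst f\,s_1\cdots s_k\can\den{\cst f}(a_1)\cdots(a_k)$ whenever $s_i\can a_i$ for all
$i\le k$. For $k=n$, this follows from (E2) and claim~(1) for the types $\tau_i$. For
$k<n$, every $a_{k+1}$ has a representative, so the function
$\den{\cst f}(a_1)\cdots(a_k)$ takes its values in the required domain. The claim then
follows from the definition of $\can$.
\end{proof}

In particular, all domains are nonempty. By induction on types, distinct ground types
have disjoint domains.

\begin{lem}\label{lem:equal}
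Let $s\can a$ and $t\can a'$, where $s$ and $t$ have the same type. If $a=a'$, then
$s\not\approx t$ is falsifiable. If $a\ne a'$, then $s\approx t$ is falsifiable.
\end{lem}
\begin{proof}
If $a=a'$, then $T_a$ is a common table. We prove the second claim by induction on the
type. For nonfunctional types, it holds by definition. Otherwise, $a(e)\ne a'(e)$ for
some $e$. Let $u$ be a representative of $e$. Then $s\,u\can a(e)$ and
$t\,u\can a'(e)$, so $s\,u\approx t\,u$ is falsifiable by the induction hypothesis. Now
Lemma~\ref{lem:argcong} applies.
\end{proof}

\begin{lem}\label{lem:conn}
At every ground type, each connective is related by $\can$ to its standard denotation.
\end{lem}
\begin{proof}
Let $s$ be the connective applied to terms $s_i\can a_i$, and let $b$ be the result of
the standard operation on the $a_i$. Some clause of $\cnf(s,\bar b)$ is false when each
$s_i$ is read as $a_i$. By Lemma~\ref{lem:equal}, this clause is falsifiable, so
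$s\ev b$ by (E3). Partial applications are handled by the downward induction used for
Lemma~\ref{lem:heads}.
\end{proof}

We interpret a type constructor $\kappa$ by
$\mathcal D_{\tau_1},\dots,\mathcal D_{\tau_n}\mapsto
\mathcal D_{\kappa(\tau_1,\dots,\tau_n)}$. This is well defined because a domain
determines its type. For the same reason, type valuations correspond to grounding type
substitutions. We interpret ordinary constants without parameters by
Lemma~\ref{lem:heads}, and the connectives by their standard denotations. The next
lemma is the standard one for logical relations \cite{bs10}.

\begin{lem}\label{lem:fundamental}
Let $e$ be a $\lambda$-term without parameters and $\xi$ a valuation. Let $\theta$
correspond to $\xi$ on type variables and satisfy $x\theta\can\xi(x)$ for all term
variables $x$. Then the denotation $\den e_\xi$ exists in the domains
$\mathcal D_\tau$, and $e\theta\can\den e_\xi$.
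\end{lem}
\begin{proof}
We use induction on $e$. For variables, this is the hypothesis, and for constants, it
is Lemmas~\ref{lem:heads} and~\ref{lem:conn}. For applications, it follows from the
definition of $\can$. Let $e=\lambda x.\,e'$. Whenever $u\can a$, the induction
hypothesis gives
\[
(e\theta)\,u\;=\;e'(\theta[x\mapsto u])\;\can\;\den{e'}_{\xi[x\mapsto a]}.
\]
Every $a$ has such a $u$. So $\varphi(a)=\den{e'}_{\xi[x\mapsto a]}$ is defined
everywhere, and $e\theta\can\varphi$. Hence $\varphi$ belongs to the domain.
\end{proof}

Since representatives exist, every valuation has such a $\theta$. It remains to
interpret the constants with parameters. We let $\diff(\varphi,\psi)$ be a point where
$\varphi$ and $\psi$ differ, if there is one, and make all other choices arbitrarily.
Parameters contain no variable bound outside of them, so a head with parameters can be
evaluated first and then treated as a fresh variable. Thus every $\lambda$-term has its
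intended denotation, and we have a $\diff$-aware Henkin interpretation $\mathcal M$.

\begin{thm}[Refutational Completeness]\label{thm:main}
Let $N_0$ be an unsatisfiable set of clauses without constraints and parameters, and
let $(N_i)_{i\ge0}$ be a fair derivation. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the derivation uses the criterion $\Red$; or
\item it uses the criterion $\Redt$, and some $N_i$ contains \R{Diff}.
\end{enumerate}
Then some $N_i$ contains $\Box\con S$ with $S$ satisfiable.
\end{thm}
\begin{proof}
Assume otherwise, and construct $\mathcal M$ as above. Since $N_0$ is unsatisfiable,
some $C\in N_0$ is false in $\mathcal M$ under a valuation $\xi$. Let $\theta$
correspond to $\xi$ on type variables and map each term variable $x$ to a
representative of $\xi(x)$. As $C$ has no constraints, $\theta$ is an instantiation of
$C$, and all terms of $C\theta$ are good. By Lemmas~\ref{lem:fundamental}
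and~\ref{lem:equal}, every literal of $C\theta$ is falsifiable. So $C\theta$ is a
counterexample to $N_*$, contrary to Lemma~\ref{lem:nocex}.
\end{proof}

\section{Conclusion}

We obtained a finitely branching superposition calculus that is complete for
higher-order logic without any axiom. Higher-order unification is required only to
confirm that the constraints of an empty clause are satisfiable. A prover can work
under $\Red$ for as long as it likes and switch to $\Redt$ at any time by adding
\R{Diff}. Proposition~\ref{prop:diff} shows that it cannot make the switch without the
axiom.

There are costs relative to \cite{opt}. We need inferences at raw variables and
superposition into variables that are sides of positive literals. Under $\Red$, some
tautologies must be kept, and we do not obtain \R{ArgCong} as a simplification rule.
The calculus has not been implemented, and we make no claim about its performance. Two
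questions remain open:
\begin{itemize}
\item Proposition~\ref{prop:lazy} assumes that \R{Diff} is absent. We do not know
  whether \R{Ext} or \R{Fluid} can be traded for delayed unification in its presence.
\item Example~\ref{ex:liar} depends on a functional equality nested in an input clause.
  We do not know whether the calculus is complete under $\Redt$ without \R{Diff} once
  such equalities have been removed from the input by naming and Skolemization.
\end{itemize}

\end{document}
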